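\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Sums of two solvable Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Jordan version of Kegel's problem in characteristic zero: a Jordan algebra of any dimension that is a sum of two solvable subalgebras is solvable. In every characteristic other than two, such a sum is nil of bounded index and locally nilpotent.
\end{abstract}

\section{Introduction}

The ground field $F$ always has characteristic different from $2$. Algebras may be infinite dimensional and need not have a unit.

Recall that a commutative algebra $J$ with product $x\cdot y$ is a {\em Jordan algebra} if
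$$(x^2\cdot y)\cdot x=x^2\cdot(y\cdot x)$$
for all $x,y\in J$. Every associative algebra $R$ yields a Jordan algebra $R^{(+)}$ with the product $x\cdot y=\frac12(xy+yx)$. Put
$$J^{(0)}=J,\qquad J^{(n+1)}=J^{(n)}\cdot J^{(n)}.$$
The algebra $J$ is {\em solvable} if $J^{(n)}=(0)$ for some $n$.

We study decompositions $J=A+B$, where $A$ and $B$ are subalgebras. Neither summand is assumed to be an ideal, and the sum need not be direct.

O.\,Kegel \cite{Keg} proved in 1963 that an associative ring which is a sum of two nilpotent subrings is nilpotent. He asked whether a Lie ring with such a decomposition is solvable. For finite dimensional Lie algebras the answer is positive in characteristic zero \cite{Goto} and in odd characteristic \cite{Pan,Zus1}, and negative in characteristic two \cite{Pet}. The infinite dimensional question is discussed in \cite{Zus2}. Alternative algebras were treated by S.\,Pchelintsev \cite{Pch}. For associative rings this line of research led to the theorem of M.\,K\k{e}pczyk \cite{Kep} that a sum of two PI subrings is PI.

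Factorizations of Jordan algebras were studied by A.\,Agore and G.\,Militaru \cite{AM}. In finite dimension Kegel's question is easy for Jordan algebras: a nonzero semisimple quotient has a unit, and a unit is not a sum of two nilpotent elements. To our knowledge the question has remained open in infinite dimension. The following examples show what can be expected.

\smallskip
{\bf Example 1.} Let $G$ be the Grassmann algebra of an infinite dimensional space $V$. Put $J=V\oplus G$, where $V\cdot V=G\cdot G=(0)$ and $g\cdot v=\frac12 gv\in G$. This well-known Jordan algebra is a sum of two subalgebras with zero multiplication, but it is not nilpotent.

\smallskip
{\bf Example 2.} Let $J$ have the basis $a_1,a_2,a_3,b_1,b_2,b_3,c$, with the nonzero products
\begin{gather*}
a_1\cdot b_1=a_2+b_2,\qquad a_1\cdot b_2=a_3,\qquad a_2\cdot b_1=b_3,\\
a_2\cdot b_2=c,\qquad a_1\cdot b_3=a_3\cdot b_1=2c.
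\end{gather*}
The algebra is graded by $\deg a_i=\deg b_i=i$, $\deg c=4$. It therefore suffices to check the Jordan identity for $x=\lambda a_1+\mu b_1$ and $y=\lambda'a_1+\mu'b_1$, where both sides equal $4\lambda\mu(\lambda\mu'+\lambda'\mu)c$. The spans of $a_1,a_2,a_3,c$ and of $b_1,b_2,b_3$ have zero multiplication, while $(a_1\cdot b_1)^2=2c\neq0$. Thus It\^o's theorem \cite{Ito}, that a product of two abelian groups is metabelian, has no literal Jordan analogue.

\smallskip
{\bf Example 3.} L.\,Bokut \cite{Bok} embedded an arbitrary associative algebra into a sum of three nilpotent subalgebras. A.\,Kelarev \cite{Kel} constructed a sum of two locally nilpotent subalgebras that is not nil. Passing to $R^{(+)}$ gives Jordan algebras with the same properties.

\smallskip
Our method needs less than solvability of the summands. Call an ideal $I$ of a Jordan algebra $A$ {\em inert} if $I\cdot A^{(n)}=(0)$ for some $n\geq0$, and consider the condition
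\begin{equation}\tag{$*$}
\mbox{\em every nonzero homomorphic image of $A$ has a nonzero inert ideal.}
\end{equation}
It holds for solvable algebras, for arbitrary direct sums of solvable algebras, and for algebras with a transfinite ascending annihilator series. In particular, it implies no polynomial identity.

\medskip
{\bf Main Theorem.} {\em Let a Jordan algebra $J$ be the sum of two subalgebras $A$ and $B$.
\begin{enumerate}
\item If $A$ and $B$ satisfy $(*)$, then $J$ coincides with its McCrimmon radical. In particular, $J$ is locally nilpotent.
\item For every $n$ there is an integer $N=N(n)$ with the following property. If $A^{(n)}=B^{(n)}=(0)$, then $x^N=0$ for all $x\in J$. If, in addition, ${\rm char}\,F=0$ or ${\rm char}\,F>N$, then $J^{(N)}=(0)$.
\end{enumerate}}

The proof gives no explicit value of $N$, and it leaves open whether $J$ is solvable when $2<{\rm char}\,F\leq N$.

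The theorem is derived from the following statement.

\medskip
{\bf Main Proposition.} {\em Let a prime nondegenerate Jordan algebra be the sum of two subalgebras. Then at least one of them has no nonzero inert ideals.}
\medskip

In particular, a simple Jordan algebra is never a sum of two subalgebras with nonzero annihilators. This is a Jordan counterpart of Sz\'ep's conjecture on factorizations of finite simple groups, proved in \cite{FA}. Inert ideals cannot be replaced here by ideals with zero square: $M_2(F)^{(+)}$ is the sum of the subalgebras of upper and of lower triangular matrices.

The associative version of the Main Proposition rests on the observation that $wA=Bw'=(0)$ implies $w(A+B)w'=(0)$. As Example 1 shows, the associative envelope of a solvable Jordan algebra may be a Grassmann algebra, and then there is no such $w$. We find elements $w,w'$ that annihilate only the {\em squares} of elements of the summands. The main point, Lemma \ref{key}, is that this still forces $ww'=0$.

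\section{Definitions and notation}

Our general reference is \cite{ZSSS}. The Jordan product is always written with a dot. Juxtaposition means the associative product, for elements as well as for subspaces. If $R$ has an involution $*$, then $H(R,*)$ is the subalgebra of symmetric elements of $R^{(+)}$.

For elements $x,y$ of a Jordan algebra $J$ put $\{x,y,x\}=2x\cdot(x\cdot y)-x^2\cdot y$. In $R^{(+)}$ this is $xyx$. The algebra $J$ is {\em nondegenerate} if $\{x,J,x\}=(0)$ implies $x=0$. The {\em McCrimmon radical} $\mathcal M(J)$ is the least ideal with nondegenerate quotient. We use the following results.

\begin{thm}[\cite{Zel1,Zel3}]\label{rad}
The radical $\mathcal M(J)$ is locally nilpotent. It is the intersection of all ideals of $J$ with prime nondegenerate quotient.
\end{thm}

\begin{thm}[\cite{MZ}]\label{square}
If $J$ is a solvable Jordan algebra, then the algebra $J^{(1)}$ is nilpotent.
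\end{thm}

\begin{thm}[\cite{Zel4}]\label{nil}
A Jordan nil algebra of bounded index over a field of characteristic zero is solvable.
\end{thm}

An associative algebra $R$ with involution is {\em $*$-prime} if the product of any two nonzero $*$-ideals is nonzero. Such an algebra is semiprime. It lies in its symmetric Martindale algebra of quotients $Q$, a unital algebra with involution having the following properties.
\begin{itemize}
\item[(Q1)] For any $q_1,\ldots,q_m\in Q$ there is a nonzero $*$-ideal $P$ of $R$ such that $q_iP+Pq_i\subseteq R$ for all $i$.
\item[(Q2)] If $q\in Q$ and $qP=(0)$ or $Pq=(0)$ for a nonzero $*$-ideal $P$ of $R$, then $q=0$.
\end{itemize}
We also need a consequence of these.
\begin{itemize}
\item[(Q3)] If $q,q'\in Q$, $q'^*=\pm q'$ and $qPq'=(0)$ for a nonzero $*$-ideal $P$ of $R$, then $q=0$ or $q'=0$.
\end{itemize}
Indeed, by (Q1) we may shrink $P$ so that $Pq'\subseteq R$. If $q'\neq0$, then $Pq'P$ is a $*$-ideal of $R$, which is nonzero by (Q2). It is annihilated by $q$, so $q=0$.

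\begin{thm}[\cite{Zel2}, see also \cite{McZ}]\label{prime}
A prime nondegenerate Jordan algebra $J$ is of one of the following types.
\begin{itemize}
\item[(a)] $J$ is a central order in an Albert algebra or in the Jordan algebra of a nondegenerate symmetric bilinear form.
\item[(b)] There is a $*$-prime associative algebra $R$, with symmetric Martindale algebra of quotients $Q$, such that $J\subseteq H(Q,*)$ and $H(R,*)$ is a nonzero ideal of $J$.
\end{itemize}
\end{thm}

Finally, {\em Levitzki's lemma} \cite[Lemma 1.1]{Her} says that a semiprime associative ring has no nonzero right ideal that is nil of bounded index.

\section{The associative envelopes of the summands}

In this section $Q$ is any unital associative algebra with involution. For a Jordan subalgebra $A\subseteq H(Q,*)$, let $\widehat A$ be the associative subalgebra generated by $A$ and $1$. If $D$ is an ideal of $A$, then the equality $ad=-da+2a\cdot d$ gives
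\begin{equation}\label{swap}
\widehat AD=D\widehat A.
\end{equation}

\begin{lem}\label{pbw}
If $J=A+B$, where $J,A,B$ are Jordan subalgebras of $H(Q,*)$, then $\widehat J=\widehat A\widehat B$.
\end{lem}

\begin{proof}
The algebra $\widehat J$ is spanned by words in elements of $A\cup B$. For $a\in A$ and $b\in B$ we have $ba+ab\in A+B$. Hence, up to sign and modulo shorter words, all letters from $A$ can be moved to the left. Induction on the length finishes the proof.
\end{proof}

\begin{lem}\label{ann}
Let a Jordan subalgebra $A\subseteq H(Q,*)$ have a nonzero inert ideal, and put $C=A^{(1)}$. Then there are nonzero elements $v,w\in\widehat A$ such that
\begin{itemize}
\item[(a)] $v^*=\pm v$ and $C\widehat Av=v\widehat AC=(0)$;
\item[(b)] $w\widehat AC=(0)$ and $w\widehat Aw^*=(0)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $I\neq(0)$ be an ideal of $A$ with $I\cdot A^{(n)}=(0)$. By \eqref{swap}, $W=\widehat AI=I\widehat A$ is a nonzero $*$-ideal of $\widehat A$.

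Let $z\in I$ and $c\in A^{(n)}$. Then $z$ anticommutes with $c$, so it commutes with $c^2$. It also anticommutes with $c^2\in A^{(n)}$. Thus $zc^2=0$. These squares span $A^{(n+1)}$, and therefore $WA^{(n+1)}=(0)$.

Let $\rho(a):u\mapsto ua$ be right multiplication on $W$. The matrices
$$\begin{pmatrix}0&u\\0&\rho(a)\end{pmatrix},\qquad u\in W,\ a\in A,$$
form a Jordan algebra $T=W\oplus\rho(A)$, in which $W\cdot W=(0)$ and $u\cdot\rho(a)=\frac12ua$. We have $T^{(n+1)}\subseteq W$, so $T$ is solvable. By Theorem \ref{square} the algebra $T^{(1)}$ is nilpotent. It contains $WA$ and $\rho(C)$. Hence $WC^k=(0)$ for some associative power $C^k$, and applying $*$ gives $C^kW=(0)$.

Choose $i,j\geq0$ with $C^iWC^j\neq(0)$ and $i+j$ maximal. This shows that the space $\{v\in W\mid Cv=vC=(0)\}$ is nonzero. Being $*$-invariant, it contains a nonzero $v$ with $v^*=\pm v$. Since $C$ is an ideal of $A$, assertion (a) follows from \eqref{swap}.

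(b) The element $v\in\widehat AI$ is a linear combination of nonempty words in finitely many elements $a_1,\ldots,a_m\in A$. Since $v\widehat AC=(0)$, the right multiplications by elements of $A$ on the space $v\widehat A$ anticommute and have zero squares. So there is a nonzero product
$$w=va_{i_1}\cdots a_{i_l}$$
with maximal $l$, where $0\leq l\leq m$. Then $wa_i=0$ for $i=1,\ldots,m$, and anticommutativity gives $w\widehat Aa_i=(0)$. The element $w^*$ is again a linear combination of nonempty words in $a_1,\ldots,a_m$. Hence $w\widehat Aw^*=(0)$. Finally, $w\widehat AC\subseteq v\widehat AC=(0)$.
\end{proof}

\section{The hermitian case}

In this section $J=A+B$ is a prime nondegenerate algebra of type (b) in Theorem \ref{prime}, and $H=H(R,*)$.

\begin{lem}\label{key}
Let $w,w'\in Q$ satisfy
$$ww^*=waw^*=wa^2=0,\qquad b^2w'=0$$
for all $a\in A$ and $b\in B$. Then $ww'=0$.
\end{lem}

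\begin{proof}
By (Q1) there is a nonzero $*$-ideal $P_1$ of $R$ such that $w'P_1$, $P_1w$ and $ww'P_1$ lie in $R$. Put $P=P_1^2$. Fix $s\in P$ and let
$$r=w'sw\in R.$$
We will prove that $r^9=0$.

For $i=1,2$ the element $r^i+(r^i)^*$ lies in $H\subseteq J$. Write
$$r^i+(r^i)^*=a_i+b_i,\qquad a_i\in A,\ b_i\in B.$$
For $\lambda_1,\lambda_2\in F$ put
$$f=\lambda_1r+\lambda_2r^2,\qquad a=\lambda_1a_1+\lambda_2a_2,\qquad b=\lambda_1b_1+\lambda_2b_2,$$
so that $f+f^*=a+b$. Since $r\in w'Qw$ and $f^*\in w^*Q$, the hypotheses give
$$rf^*=raf^*=ra^2=b^2r=0.$$
Therefore
\begin{equation}\label{basic}
rf=r(a+b),\qquad raf=rab.
\end{equation}
Let $X=rar$ and $Y=rbr$. As $f$ commutes with $r$, we get from \eqref{basic}
$$X+Y=r^2f,\qquad fY=rfbr=rabr=rafr=Xf.$$
Thus $Xf+fX=r^2f^2$. In other words, $2X-r^2f$ anticommutes with $f$.

Put $X_i=ra_ir$, $Y_i=rb_ir$ and $Z_i=2X_i-r^{i+2}$. We have shown that $\lambda_1Z_1+\lambda_2Z_2$ anticommutes with $\lambda_1r+\lambda_2r^2$. The choices $(\lambda_1,\lambda_2)=(1,0),(0,1),(1,1)$ give
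\begin{gather}
Z_1r+rZ_1=0,\qquad Z_2r^2+r^2Z_2=0,\label{pure}\\
Z_1r^2+r^2Z_1=-(Z_2r+rZ_2).\label{mixed}
\end{gather}
By \eqref{pure}, the left side of \eqref{mixed} equals $2r^2Z_1$ and commutes with $r^2$, while the right side anticommutes with $r^2$. Hence $r^4Z_1=0$. Together with $X_1+Y_1=r^3$ this means that
\begin{equation}\label{half}
r^4X_1=r^4Y_1=\tfrac12r^7.
\end{equation}
On the other hand, \eqref{basic} with $f=r$ gives $X_1=ra_1b_1$. Hence $X_1b_1r=ra_1b_1^2r=0$. Using \eqref{half} twice, we obtain
$$0=r^4X_1b_1r=\tfrac12r^7b_1r=\tfrac12r^6Y_1=\tfrac14r^9.$$

It follows that $(ww's)^{10}=wr^9w's=0$ for every $s\in P$. So the right ideal $ww'P$ of $R$ is nil of bounded index. It is zero by Levitzki's lemma, and $ww'=0$ by (Q2).
\end{proof}

The first half of the next proof is Herstein's argument for subrings that are Lie ideals \cite[Chapter 1]{Her}.

\begin{lem}\label{ideal}
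If $J$ has a nonzero nilpotent element, then $\widehat J$ contains a nonzero $*$-ideal of $R$.
\end{lem}

\begin{proof}
Let $S\subseteq\widehat J$ be the subalgebra of $R$ generated by $H$. For $h\in H$ and $s\in R$ we have
$$[h,s]=(hs+s^*h)-(s+s^*)h\in S.$$
Hence $[S,R]\subseteq S$. For $h,k\in H$ and $s,t\in R+F1$ it follows that
$$[h,k]s=[h,ks]-k[h,s]\in S,\qquad t[h,k]s=[t,[h,k]s]+[h,k]st\in S.$$
So $S$ contains the ideal of $R$ generated by $[H,H]$, which is a $*$-ideal. It remains to show that if $[H,H]=(0)$, then $J$ has no nonzero element with zero square.

Assume that $[H,H]=(0)$. First let $h\in H$ and $h^2=0$, so that $hHh=(0)$. For $y\in J$ put $u=hyh$. Since $H$ is an ideal of $J$,
$$uJu=h\bigl(y(hJh)y\bigr)h\subseteq hHh=(0).$$
Nondegeneracy gives $u=0$ for every $y$, and then $h=0$. Thus $H$ has no nonzero nilpotent elements.

Now let $x\in J$ and $x^2=0$. For every $h\in H$ the element $xhx\in H$ has zero square, so it vanishes. Then $xh+hx\in H$ also has zero square and vanishes. Hence $x$ anticommutes with all elements of $H$. It both commutes and anticommutes with $h^2$, so $xh^2=h^2x=0$.

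For $s\in R$ the element $x$ anticommutes with $sh^2+h^2s^*\in H$, which gives $xsh^2=-h^2s^*x$. Multiplying by $h^2$ on the right, we get $xRh^4=(0)$. Take $h\neq0$. Then $h^4\neq0$, and $x=0$ by (Q3).
\end{proof}

\begin{prop}\label{herm}
The subalgebras $A$ and $B$ cannot both have nonzero inert ideals.
\end{prop}

\begin{proof}
Suppose that they do. Apply part (b) of Lemma \ref{ann} to $A$ and part (a) to $B$. We obtain nonzero elements $w,v$ with
$$w\widehat AA^{(1)}=w\widehat Aw^*=(0),\qquad B^{(1)}\widehat Bv=(0),\qquad v^*=\pm v.$$
For all $\alpha\in\widehat A$ and $\beta\in\widehat B$, the pair $w\alpha,\ \beta v$ satisfies the hypotheses of Lemma \ref{key}. Hence, by Lemma \ref{pbw},
$$w\widehat Jv=w\widehat A\widehat Bv=(0).$$

Every element $z$ of an inert ideal of $A$ is nilpotent, because $z^{2^n}\in A^{(n)}$. So Lemma \ref{ideal} provides a nonzero $*$-ideal $P$ of $R$ inside $\widehat J$. Now $wPv=(0)$ contradicts (Q3).
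\end{proof}

\section{The Albert and bilinear form cases}

\begin{prop}\label{small}
Let $J=A+B$ be of type (a) in Theorem \ref{prime}. Then $A$ and $B$ cannot both have nonzero inert ideals.
\end{prop}

\begin{proof}
Pass to the central closure and then extend the scalars. This embeds $J$ into a unital algebra over an algebraically closed field $K$, which is spanned by $J$ and is an Albert algebra or the algebra of a bilinear form. The $K$-span of an inert ideal of a summand is an inert ideal of the $K$-span of that summand. So we may assume that $J$ itself is such an algebra over $K$, and that $A,B$ are $K$-subalgebras.

Every element of $J$ is algebraic. For an idempotent $e$ put $J_1(e)=\{x\in J\mid x\cdot e=x\}$. Since $J$ has degree at most three, one of the idempotents $e,\ 1-e$ is zero or primitive. Thus
\begin{equation}\label{peirce}
J_1(e)=Ke\qquad\mbox{or}\qquad J_1(1-e)=K(1-e).
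\end{equation}

Write $1=a+b$ with $a\in A$, $b\in B$. Let $t^kg(t)$ be the minimal polynomial of $a$, where $k\geq0$ and $g(0)\neq0$. Choose $\varphi\in K[t]$ with
$$\varphi\equiv0\pmod{t^{k+1}},\qquad \varphi\equiv1\pmod{(t-1)g(t)}.$$
Then $e=\varphi(a)$ is an idempotent. It lies in $A$, since $\varphi(0)=0$. The idempotent $1-e=1-\varphi(1-b)$ lies in $B$, since $\varphi(1)=1$.

An idempotent of an algebra belongs to every term of its derived series. Therefore inert ideals of $A$ are annihilated by $e$ and lie in $J_1(1-e)$. Likewise, inert ideals of $B$ lie in $J_1(e)$. By \eqref{peirce} and symmetry we may assume that $J_1(e)=Ke$. A nonzero inert ideal of $B$ would then contain the nonzero idempotent $e$. This is impossible, because elements of inert ideals are nilpotent.
\end{proof}

Theorem \ref{prime} and Propositions \ref{herm} and \ref{small} together prove the Main Proposition.

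\medskip
{\bf Proof of the Main Theorem.}

1. Suppose that $J\neq\mathcal M(J)$. By Theorem \ref{rad}, $J$ has a nonzero prime nondegenerate quotient $\bar J=\bar A+\bar B$. If one of $\bar A,\bar B$ is zero, replace it by the other. By $(*)$ both summands now have nonzero inert ideals, contrary to the Main Proposition. Hence $J=\mathcal M(J)$, and $J$ is locally nilpotent by Theorem \ref{rad}.

2. Fix $n$. We pass to ultraproducts, as is done for sums of Lie and associative algebras in \cite{Zus2}. The condition $A^{(n)}=(0)$ says that a single multilinear monomial vanishes on $A$. So the class $\mathcal K_n$ of Jordan algebras $A+B$ with $A^{(n)}=B^{(n)}=(0)$, over all fields of characteristic different from $2$, is closed under ultraproducts.

Suppose that for every $k$ there are $J_k\in\mathcal K_n$ and $x_k\in J_k$ with $x_k^k\neq0$. A nonprincipal ultraproduct of the $J_k$ then contains an element that is not nilpotent, contrary to part 1. Hence all algebras in $\mathcal K_n$ satisfy one identity $x^{N_1}=0$.

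Next suppose that for every $k$ there is $J_k\in\mathcal K_n$, over a field of characteristic zero or greater than $k$, with $J_k^{(k)}\neq(0)$. A nonprincipal ultraproduct of these algebras is a nonsolvable algebra over a field of characteristic zero. It satisfies $x^{N_1}=0$, contrary to Theorem \ref{nil}. So no such algebra exists for some $k=N_2$, and we may take $N=\max(N_1,N_2)$. \hfill$\Box$

\begin{cor}
Over a field of characteristic zero, a Jordan superalgebra that is a sum of two solvable subsuperalgebras is solvable.
\end{cor}

\begin{proof}
Let $G$ be the Grassmann algebra of countable rank, and let $G(J)=J_{\bar0}\otimes G_{\bar0}+J_{\bar1}\otimes G_{\bar1}$ be the Grassmann envelope of a superalgebra $J$. A multilinear monomial vanishes on $J$ exactly when it vanishes on $G(J)$. So $J$ is solvable if and only if $G(J)$ is. If $J=A+B$, apply the Main Theorem to the Jordan algebra $G(J)=G(A)+G(B)$.
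\end{proof}

\begin{cor}
If a simple Jordan algebra is a sum of two subalgebras, then one of them has zero annihilator.
\end{cor}

\begin{proof}
A simple algebra is prime and is not locally nilpotent, so it is nondegenerate by Theorem \ref{rad}. The annihilator $\{z\in A\mid z\cdot A=(0)\}$ of a summand $A$ is an inert ideal of $A$. It remains to apply the Main Proposition.
\end{proof}

\end{document}
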